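# Long root elements and a short proof of the Dolfi–Guralnick–Herzog–Praeger solvability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is solvable if any two of its conjugacy classes of elements of prime power order have representatives that generate a solvable subgroup. We give a short proof of this theorem of Dolfi, Guralnick, Herzog and Praeger. One commutator argument, applied to a long root element, treats the classical and exceptional groups together and replaces most of the case analysis.

## 1. Introduction

We prove the following theorem.

**Theorem A** (Dolfi, Guralnick, Herzog, Praeger [DGHP]). *For a finite group $G$ the following are equivalent.*

1. *$G$ is solvable.*
2. *For all $x,y\in G$ there is $g\in G$ such that $\langle x,y^g\rangle$ is solvable.*
3. *For all $x,y\in G$ of prime power order there is $g\in G$ such that $\langle x,y^g\rangle$ is solvable.*

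Our proof uses (3) only for nontrivial elements of coprime orders. It therefore also gives the version for distinct conjugacy classes, Theorem A′ of [DGHP].

### Previous work

In [DGHP], Theorem A is deduced from the following statement.

**Theorem B.** *Every finite nonabelian simple group $S$ has distinct prime divisors $a,b$ of $|S|$ such that no solvable subgroup of $S$ has order divisible by $ab$.*

In the language of solvable graphs, Theorem B goes back to Abe and Iiyori [AI]. Further such pairs of primes are studied in [ACK] and [HKMP]. The implication (2)⇒(1) also follows from a generation theorem of Guralnick and Malle [GM], which rests on detailed knowledge of maximal subgroups.

The simplest proof of Theorem A that I know of is the one in [DGHP]. For the groups of Lie type it needs:

- two general arguments for classical groups;
- eleven further arguments for the classical groups left over, some using lists of maximal subgroups;
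- a pair of maximal tori in each of nine exceptional families;
- a separate argument for ${}^3D_4(q)$.

### What is new

Theorem B controls all elements of two prime orders. For Theorem A, one well-chosen element of one of the two orders is enough. We prove the following directly.

**Proposition.** *Every finite nonabelian simple group $S$ has an element $x$ of prime order $p$, and a prime divisor $r\ne p$ of $|S|$, such that $x$ lies in no solvable subgroup of $S$ of order divisible by $r$.*

The new step, in Section 3, is to take for $x$ a long root element. Two conjugates of $x$ generate a $p$-group or a subgroup of a group of type $A_1$. For a suitable $r$, this forces $x$ to centralize every $r$-subgroup that it normalizes.

This single argument covers every Lie type other than $A_1$ and the Suzuki and Ree types, in every characteristic, apart from three individual simple groups. It needs one Zsigmondy prime. It uses no natural modules, no normalizers of nonsplit tori and no lists of maximal subgroups.

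The remaining simple groups are handled briefly in Section 4, by the same kind of argument as in [DGHP]. Lemmas 1 and 4 below are variants of Lemmas 3.1 and 3.2 there. The pairing of the Borel–Tits theorem with a Zsigmondy prime also appears in [DGHP, Lemma 4.3], under the hypothesis that the characteristic does not divide the order of a certain automizer. The root element removes the need for that hypothesis. No result of [DGHP] is assumed.

Like the earlier proofs, ours uses the classification of finite simple groups. The proof of Theorem A is complete at the end of Section 4. An appendix, which that proof does not use, recovers Theorem B as well.

## 2. Reduction to the Proposition

**Proof of Theorem A from the Proposition.** Clearly (1)⇒(2)⇒(3). Suppose that $G$ is not solvable. Then $G$ has a chief factor $M/K\cong S^t$ with $S$ nonabelian simple. Take $x,p,r$ for $S$ as in the Proposition. Choose a $p$-element $u\in M$ with image $(x,\dots,x)$ in $S^t$, and an $r$-element $w\in M$ whose image has order $r$.

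Let $g\in G$. The image of $w^g$ in $S^t$ has order $r$, so one of its coordinates has order $r$. Projection to that coordinate maps $\langle u,w^g\rangle$ onto a subgroup of $S$ that contains $x$ and has order divisible by $r$. Hence $\langle u,w^g\rangle$ is not solvable, and (3) fails. ∎

We need only one fact about solvable groups.

**Lemma 1.** *Let $H$ be a finite solvable group, let $x\in H$ have prime order $p$, and let $r\neq p$ be a prime dividing $|H|$. Then at least one of the following holds:*

*(i) an element of order $r$ in $H$ normalizes a nontrivial elementary abelian $p$-subgroup of $H$;*

*(ii) $x$ normalizes a nontrivial elementary abelian $r$-subgroup of $H$.*

*Proof.* By Hall's theorem, $x$ lies in a Hall $\{p,r\}$-subgroup of $H$. A minimal normal subgroup of this Hall subgroup is an elementary abelian $p$-group or $r$-group. ∎

## 3. The root element argument

We use the basic structure and order formulas of the groups of Lie type [MT, GLS], and two standard theorems.

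- **Zsigmondy** [Zs]. If $q\ge2$, $h\ge3$ and $(q,h)\ne(2,6)$, there is a prime modulo which $q$ has order $h$.
- **Borel–Tits** [GLS, Theorem 3.1.3]. In a finite group of Lie type in characteristic $p$, the normalizer of a nontrivial $p$-subgroup lies in a proper parabolic subgroup.

Let $S=G/Z(G)$ be a simple group of Lie type over $\mathbb F_q$ in characteristic $p$, not of type $A_1$, ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$. Here $G=\mathbf G^F$, where $\mathbf G$ is a simple, simply connected algebraic group, and the Frobenius map $F$ induces a symmetry of order $\delta\in\{1,2,3\}$ of the Dynkin diagram.

Let $h$ be the (twisted) Coxeter number. It is the largest index of a cyclotomic factor $\Phi_h(q)$ in the order formula for $G$.

| Type | $h$ |
|---|---|
| $A_{n-1}$, $n\ge3$ | $n$ |
| ${}^2A_{n-1}$, $n\ge 3$ | $2n$ for $n$ odd, $2n-2$ for $n$ even |
| $B_n$, $C_n$, ${}^2D_n$ | $2n$ |
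| $D_n$ | $2n-2$ |
| $G_2,\ {}^3D_4,\ F_4,\ E_6,\ {}^2E_6,\ E_7,\ E_8$ | $6,\ 12,\ 12,\ 12,\ 18,\ 18,\ 30$ |

Assume that $(q,h)\ne(2,6)$, and let $r$ be a prime modulo which $q$ has order $h$. Then $r$ divides $\Phi_h(q)$, and so divides $|G|$. The next two lemmas are well known, and we include their proofs.

**Lemma 2.** *No element of order $r$ in $G$ normalizes a nontrivial $p$-subgroup of $G$.*

*Proof.* By Borel–Tits it suffices to show that $r\nmid|P|$ for each proper parabolic subgroup $P$. A prime divisor of $|P|$ divides either $q(q^\delta-1)$ or the order of a component of a Levi subgroup of $P$. The first is impossible for $r$, since $\delta<h$.

If $G$ is untwisted, a component has order $q^N\prod(q^{d_i}-1)$. The largest $d_i$ is its Coxeter number, which is one more than the height of its highest root. This is less than $h$.

If $G$ is twisted, the Dynkin diagram shows that the components are among the following.

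| $G$ | Components |
|---|---|
| $\mathrm{SU}_n(q)$ | $\mathrm{SL}_k(q^2)$ with $2k\le n$; $\mathrm{SU}_k(q)$ with $k\le n-2$ |
| $\mathrm{Spin}^-_{2n}(q)$ | $\mathrm{SL}_k(q)$ and $\mathrm{Spin}^-_{2k}(q)$ with $k<n$ |
| ${}^3D_4(q)$ | $\mathrm{SL}_2(q)$, $\mathrm{SL}_2(q^3)$ |
| ${}^2E_6(q)$ | $\mathrm{SL}_k(q)$ and $\mathrm{SL}_k(q^2)$ with $k\le3$; $\mathrm{SU}_4(q)$, $\mathrm{SU}_6(q)$, $\mathrm{Spin}_8^-(q)$ |

In every case, each prime other than $p$ that divides the order of a component divides some $q^i-1$ with $1\le i<h$. So it is not $r$. ∎

Fix an $F$-stable Borel subgroup $\mathbf B$ and an $F$-stable maximal torus $\mathbf T_0\le\mathbf B$. Let $\alpha$ be the highest root. The root subgroup $\mathbf U_\alpha$ is normal in $\mathbf B$. It is $F$-stable, because the diagram symmetry fixes $\alpha$, and $|\mathbf U_\alpha^F|=q$. Choose $1\ne x\in\mathbf U_\alpha^F$. This *long root element* has order $p$.

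**Lemma 3.** *For every $g\in G$, the order of $\langle x,x^g\rangle$ is prime to $r$.*

*Proof.* By the Bruhat decomposition, $g=b_1nb_2$ with $b_1,b_2\in\mathbf B^F$ and $n\in N_G(\mathbf T_0)$. Write $\mathbf U_\alpha^{\,n}=\mathbf U_\beta$ and $\mathbf Y=\langle\mathbf U_\alpha,\mathbf U_\beta\rangle$. Since $\mathbf B$ normalizes $\mathbf U_\alpha$,
$$\langle x,x^g\rangle\le(\mathbf Y\cap G)^{b_2}.$$
If $\beta\ne-\alpha$, then $\alpha$ and $\beta$ lie in a common system of positive roots, so $\mathbf Y\cap G$ is a $p$-group. If $\beta=-\alpha$, then $\mathbf Y$ is an $F$-stable group of type $A_1$, so $|\mathbf Y\cap G|=q(q^2-1)$. This is prime to $r$, since $h\ge3$. ∎

**Proof of the Proposition for $S$.** Suppose that $x$ lies in a solvable subgroup of $G$ of order divisible by $r$. By Lemmas 1 and 2, $x$ normalizes a nontrivial $r$-subgroup $V$. Take $v\in V$ of order $r$. Then
$$[x,v]=x^{-1}x^v\in V\cap\langle x,x^v\rangle ,$$
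and this intersection is trivial by Lemma 3. So $v$ centralizes the $p$-group $\langle x\rangle$, contrary to Lemma 2.

Finally, $|Z(G)|$ is prime to $p$, and it is prime to $r$ by Lemma 2. Solvable subgroups of $S$ have solvable preimages in $G$. So the image of $x$ in $S$ has the required property. ∎

## 4. The remaining simple groups

Recall the isomorphisms
$$\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3),\quad G_2(2)'\cong\mathrm{PSU}_3(3),\quad \mathrm{Sp}_4(2)'\cong \mathrm{Alt}_6,\quad {}^2G_2(3)'\cong\mathrm{PSL}_2(8).$$
By these and the classification, it remains to treat:

- $\mathrm{PSL}_2(q)$ and the Suzuki and Ree groups;
- the alternating groups, the sporadic groups and ${}^2F_4(2)'$;
- $\mathrm{SL}_6(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^+(2)$, which have $(q,h)=(2,6)$.

Call distinct prime divisors $p,r$ of the order of a group **separated** if no element of order $r$ normalizes a nontrivial elementary abelian $p$-subgroup, and the same holds with $p$ and $r$ interchanged. By Lemma 1, no solvable subgroup then has order divisible by $pr$. So it suffices to find a separated pair in each remaining group.

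### 4.1. Suzuki groups, Ree groups and $\mathrm{PSL}_2(2^f)$

Each group below has cyclic Hall subgroups $T_+$ and $T_-$ such that the normalizer of every nontrivial subgroup of $T_\pm$ has order $m|T_\pm|$.

| Group | Order of $T_\pm$ | $m$ | Source |
|---|---|---|---|
| $\mathrm{PSL}_2(q)$, $q\ge4$ even | $q\pm1$ | 2 | [Hu, II.8] |
| ${}^2B_2(q)$, $q\ge8$ | $q+1\pm\sqrt{2q}$ | 4 | [Su] |
| ${}^2G_2(q)$, $q\ge27$ | $q+1\pm\sqrt{3q}$ | 6 | [Wa] |
| ${}^2F_4(q)$, $q\ge8$ | $q^2+q+1\pm(q+1)\sqrt{2q}$ | 12 | [Sh], [Ma] |

The numbers $|T_+|$, $|T_-|$ and $m$ exceed $1$ and are pairwise coprime. By Sylow's theorem, any prime divisor of $|T_+|$ is therefore separated from any prime divisor of $|T_-|$.

### 4.2. $\mathrm{PSL}_2(q)$ with $q=p^f\ge5$ odd

We use the following facts from [Hu, II.8]. The normalizer of a nontrivial $p$-subgroup has order dividing $q(q-1)/2$. If a prime $r$ divides $(q+1)/2$, the normalizer of a subgroup of order $r$ is dihedral of order $q+1$.

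Choose such a prime $r$, odd if possible. Then $r\nmid q(q-1)/2$. Let $V$ be a nontrivial elementary abelian $r$-subgroup. If $|V|=r$, then $|N_S(V)|=q+1$ is prime to $p$.

Otherwise, since $V$ lies in a dihedral group of order $q+1$, we have $r=2$ and $|V|=4$. Thus $|N_S(V)|$ divides $6(q+1)$. By the choice of $r$, the number $q+1$ is a power of $2$. So $q\equiv7\pmod 8$, which gives $p\ne3$. Again $|N_S(V)|$ is prime to $p$. Hence $p$ and $r$ are separated.

### 4.3. Alternating groups and thirty individual groups

**Lemma 4.** *Let $p\ne r$ be prime divisors of $|S|$, and let $d$ be the order of $p$ modulo $r$. Suppose that $r^2\nmid|S|$, $p^d\nmid|S|$, $p\nmid r-1$, and $S$ has no element of order $pr$. Then $p$ and $r$ are separated.*

*Proof.* We have $r\nmid|\mathrm{GL}_k(p)|$ for $k<d$. So an element of order $r$ centralizes each elementary abelian $p$-subgroup that it normalizes. A nontrivial $r$-subgroup has order $r$, and $p\nmid r-1$. So an element of order $p$ centralizes each $r$-subgroup that it normalizes. If the primes were not separated, there would be an element of order $pr$. ∎

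For $\mathrm{Alt}_n$ with $n\geq5$, choose primes with $n/2\le p<r\le n$. Take $(3,5)$ for $n=5,6$, and $(5,7)$ for $7\le n\le10$. For $n\ge11$ there are two primes in $(n/2,n]$, by Ramanujan's form of Bertrand's postulate [Ra].

Both primes are odd, so $p+1<r<2p$. Hence $p\nmid r-1$, and $r\nmid p^2-1$, so $d\ge3$. Also $r^2\nmid n!$ and $p^3\nmid n!$. There is no element of order $pr$, since $p+r>n$. So Lemma 4 applies.

For the thirty groups left, Lemma 4 applies with the following primes.

| $(p,r)$ | $d$ | Groups |
|---|---|---|
| $(3,11)$ | 5 | $M_{11}$, $M_{12}$ |
| $(5,7)$ | 6 | $M_{22}$, $M_{23}$, $M_{24}$, $J_1$, $J_2$, $HS$, $McL$, $Suz$, $Ru$, $Co_2$, $Co_3$, $Fi_{22}$, $\mathrm{Sp}_6(2)$, $\Omega_8^+(2)$ |
| $(5,13)$ | 4 | ${}^2F_4(2)'$ |
| $(5,17)$ | 16 | $J_3$, $He$, $Fi_{23}$, $Fi_{24}'$, $B$, $M$ |
| $(7,11)$ | 10 | $Co_1$, $HN$ |
| $(7,31)$ | 15 | $J_4$, $O'N$, $Ly$, $Th$, $\mathrm{SL}_6(2)$ |

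Only the group orders and element orders in [ATLAS] are needed. The group $\mathrm{SL}_6(2)$ can be checked directly: its order is $2^{15}\cdot3^4\cdot5\cdot7^2\cdot31$, and its elements have order at most $63$.

This completes the proof of the Proposition and of Theorem A. ∎

## Appendix. Recovering Theorem B

Section 4 proves Theorem B for the groups treated there. Let $G,q,p,h,\delta,r$ be as in Section 3, and put $m=h/\delta$. We find a prime separated from $r$, using two more standard results.

**(C)** ([Sp, §7]; see also [Du, §2.1].) The Coxeter torus $T=\mathbf T^F$ contains a Sylow $r$-subgroup of $G$, and $|N_G(\mathbf T)|=m|T|$. Its order is $q^2\pm q+1$ in types $A_2$ and ${}^2A_2$, and is otherwise given in the table below.

**(S)** ([St].) Let $s\ne p$ be a prime. Suppose that $\mathbf G$ has type $A$, or $\mathbf G$ is classical and $s\ge3$, or $s\ge7$. Then every elementary abelian $s$-subgroup of $\mathbf G$ lies in a maximal torus.

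Let $y\in T$ have order $r$. The group $C_{\mathbf G}(y)^\circ$ is reductive and $F$-stable. By Lemma 2 it has no $F$-fixed element of order $p$, so it is a torus and equals $\mathbf T$. Thus $C_{\mathbf G}(R)^\circ=\mathbf T$ for every nontrivial $r$-subgroup $R\le T$. By (C),

$$|N_G(R)|\ \text{ divides }\ m|T|\quad\text{for every nontrivial $r$-subgroup }R\le G. \tag{$*$}$$

If $p\nmid m$, then $p$ and $r$ are separated, by $(*)$ and Lemma 2.

Now suppose that $p\mid m$. We claim that some prime divisor $s$ of $|G|$ satisfies the hypotheses of (S) and does not divide $m|T|$. In types $A_2$ and ${}^2A_2$ we have $p=m=3$, and we take $s=2$. Otherwise we take a prime $s$ modulo which $q$ has order $e$, where $e$ is as follows.

| Type | Order of $T$ | $e$ |
|---|---|---|
| $A_{n-1}$, $n\ge4$ | $(q^n-1)/(q-1)$ | $n-1$ |
| ${}^2A_{n-1}$, $n\ge5$ | a divisor of $q^m+1$ | $2m-4$ |
| $B_n,C_n$, $n\ge2$; ${}^2D_n$, $n\ge3$ (with ${}^2D_3={}^2A_3$) | $q^n+1$ | $2n-2$ |
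| $D_n$, $n\ge4$ | $(q^{n-1}+1)(q+1)$ | $2n-4$ |
| $G_2$, ${}^3D_4$ | $\Phi_h(q)$ | 3 |
| $F_4$, ${}^2E_6$, $E_8$ | $\Phi_h(q)$ | 8 |
| $E_6$ | $\Phi_3(q)\Phi_{12}(q)$ | 8 |
| $E_7$ | $\Phi_2(q)\Phi_{18}(q)$ | 8 |

Zsigmondy's theorem provides $s$ except in two cases.

- If $e=2$, the type is $B_2=C_2$ and $q$ is even. Any prime divisor of $q+1$ will do.
- If $(q,e)=(2,6)$, then since $p\mid m$ the type is $B_4$, $C_4$, ${}^2D_4$ or $D_5$. Here $m|T|$ divides $8\cdot51$, and $s=7$ proves the claim directly.

Outside the second case, $s$ divides $|G|$ by the order formula, and $s\equiv1\pmod e$. In the classical rows, $s\ge3$ and $s>m/2$, while $s\ne m$ because $p\mid m$. In the exceptional rows, $s\ge7$ and $m$ has no prime factor above $5$. So $s\nmid m$, and (S) applies.

Every prime divisor of $|T|$ divides $q^h-1$, so $s\nmid|T|$ when $e\nmid h$. The types with $e\mid h$ are $B_2$, $G_2$ and ${}^3D_4$. There $|T|$ divides $q^{h/2}+1$, while $s$ is an odd divisor of $q^{h/2}-1$. This proves the claim.

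Suppose that an element $y$ of order $r$ normalizes a nontrivial elementary abelian $s$-subgroup $V\le G$. By (S) and the conjugacy of maximal tori in $C_{\mathbf G}(V)^\circ$, the group $N_{\mathbf G}(V)/C_{\mathbf G}(V)$ is a section of the Weyl group. Every prime divisor of the order of the Weyl group is at most $h<r$. So $y$ centralizes $V$, and $s$ divides $|N_G(\langle y\rangle)|$, contrary to $(*)$. Also, by $(*)$, no element of order $s$ normalizes a nontrivial $r$-subgroup. Hence $r$ and $s$ are separated in $G$.

We saw in Section 3 that $|Z(G)|$ is prime to $p$ and $r$. It is prime to $s$ because $Z(G)\le T$. So in both cases the two primes divide $|S|$, and Theorem B for $S$ follows by taking preimages in $G$. ∎
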